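\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}

\newtheorem{defi}{DEFINITION}
\newtheorem{theorem}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{fac}{FACT}
\newtheorem{prop}{PROPOSITION}
\newtheorem{prob}{PROBLEM}
\newtheorem{rem}{REMARK}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title{Borel complexity of the set of normal vectors for an arbitrary real recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

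\begin{document}

\begin{abstract}
Let $f(X)$ be a monic real polynomial with $f(0)\ne0$. A real solution of the recurrence with companion polynomial $f(X)$ is a \emph{normal vector} if it is uniformly distributed modulo one. Kaneko and Mance proved that the set of normal vectors is $\bP^0_3$-complete when $f(X)$ is a power of a squarefree integer polynomial with no root on the unit circle. We treat every $f(X)$: the set is $\bP^0_3$-complete if $f(X)$ has a root of modulus greater than one, and it is $G_\delta$ otherwise. In particular, the set $\NN(\alpha)$ of numbers normal in base $\alpha$ is $\bP^0_3$-complete for every real $\alpha$ with $|\alpha|>1$.

We also construct reductions that work in countably many real bases at once. They show that $\NN(\alpha)\setminus\NN(\beta)$ is always either empty or $D_2(\bP^0_3)$-complete, and that the set of numbers normal in some Pisot base is $\bS^0_4$-complete. These results settle all five problems posed by Kaneko and Mance.
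\end{abstract}

\maketitle

\section{Introduction}

A real number $\xi$ is \emph{normal} in an integer base $b\ge2$ when every block of digits occurs in its expansion with the expected frequency or, equivalently, when $(\xi b^n)_{n\ge0}$ is uniformly distributed (u.d.) modulo one. This definition takes three alternating quantifiers. Ki and Linton \cite{KL} showed that none of them can be saved: the set of normal numbers is $\bP^0_3$-complete. Becher, Heiber and Slaman \cite{BHS} proved the same for the numbers normal in all integer bases, and Becher and Slaman \cite{BS} proved that the numbers normal in at least one integer base form a $\bS^0_4$-complete set. Airey, Jackson, Kwietniak and Mance \cite{AJKM} treated many other numeration systems by means of a specification property.

For a general real $\alpha$, no digit expansion is known to describe the distribution of $(\xi\alpha^n)_{n\ge0}$. Kaneko and Mance \cite{KM} found a substitute for recurrences whose companion polynomial is a power of a monic squarefree integer polynomial without roots on the unit circle. They proved that the uniformly distributed solutions of such a recurrence form a $\bP^0_3$-complete set. Their coding needs the coefficients of all the expanding roots to vary freely, so among geometric progressions it reaches those for which $|\alpha|$ is a Pisot number. To our knowledge this is the strongest earlier result on the question.

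The purpose of this paper is to decide, for every real recurrence, whether the set of its uniformly distributed solutions is $\bP^0_3$-complete, and to describe how normality in several real bases interacts with the Borel hierarchy.

We use the following notation. We put $\N=\{1,2,\ldots\}$, $\T=\R/\Z$ and $\e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to $\Z$. A sum over $n<N$ starts at $n=0$. A sequence converges \emph{in density} if it converges along a set of indices of density one. This is the same as asking that, for each neighborhood of the limit, the indices of the terms outside it have density zero. A bounded sequence that tends to $0$ in density has Ces\`aro limit $0$.

\subsection{Distribution of geometric sequences modulo one}
By Weyl's criterion, $(x_n)_{n\ge0}$ is u.d.\ modulo one if and only if $N^{-1}\sum_{n<N}\e(hx_n)\to0$ for all $h\in\N$. For this and the other classical facts on uniform distribution that we use, see \cite{KN}. A \emph{base} is a real number $\alpha$ with $|\alpha|>1$, and
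\[
\NN(\alpha):=\{\xi\in\R\mid(\xi\alpha^n)_{n\ge0}\mbox{ is u.d.\ modulo one}\}.
\]
We write $\alpha\sim\beta$ if $\log|\alpha|/\log|\beta|\in\Q$.

Schmidt \cite{Sch} showed that normality in integer bases can be prescribed freely on the classes of $\sim$. Brown, Moran and Pearce \cite{BMPe} brought Riesz products into this subject. For real bases greater than one, Moran and Pollington \cite{MP} proved that $\NN(\alpha)\subseteq\NN(\beta)$ forces $\alpha\sim\beta$, and Brown, Moran and Pollington \cite{BMP} determined when the inclusion holds for two powers of one number. Jackson, Mance and Vandehey \cite{JMV} proved that $\NN(a)\setminus\NN(b)$ is $D_2(\bP^0_3)$-complete for coprime integers $a,b\ge2$.

Our proofs use no digits. Like Schmidt \cite{Sch} and Becher and Slaman \cite{BS}, we build a real number one scale at a time. At each scale we prescribe a probability measure for the next approximation. The method of conditional expectations (see \cite{AS}) then selects a point whose Weyl sums follow the expected values, so that only first moments have to be computed. This is Lemma \ref{lem:steer}.

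For a single sequence, we destroy normality by forcing some terms close to integers. This is the interval argument of Tijdeman \cite{Ti}, which \"Ozcan \cite{Oz} recently used for a related purpose. For several bases we use Riesz products, as in \cite{BMPe,BMP,MP}. We center them at a given real number and average over their position. The resulting Weyl sums are fixed multiples of those of the given number, and this lets us handle dependent bases without knowing their arithmetic.

For the converse direction we need the uniform distribution of oscillating sequences of polynomial growth. Sequences such as $P(n)\cos n\alpha$ were studied by Berend, Boshernitzan and Kolesnik \cite{BBK,BK}. Proposition \ref{prop:poly} gives the version that we need, with any number of frequencies and no Diophantine condition.

\subsection{Borel hierarchy}
We follow \cite{Ke}. In a Polish space, $\bS^0_1$ is the class of open sets, $\bP^0_m$ consists of the complements of $\bS^0_m$ sets, and $\bS^0_{m+1}$ consists of the countable unions of $\bP^0_m$ sets. Thus $\bP^0_2$ is the class of $G_\delta$ sets. The class $D_2(\bP^0_3)$ consists of the differences of two $\bP^0_3$ sets. If $\Gamma$ is one of these classes, a set is \emph{$\Gamma$-complete} when it belongs to $\Gamma$ and its complement does not.

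Each such $\Gamma$ is closed under continuous preimages, and the space $\CC:=\N^\N$ has a $\Gamma$-complete subset. So a set in $\Gamma$ is $\Gamma$-complete as soon as one of its continuous preimages is. This is the method of Wadge reduction. We use the following standard fact \cite[Section 23.A]{Ke}.

\begin{fac}\label{fac:C3}
The set $\CC_3:=\{z\in\CC\mid\lim_{t\to\infty}z(t)=\infty\}$ is $\bP^0_3$-complete, and every $\bP^0_3$ set $C\subseteq\CC$ is its preimage under a continuous map $\CC\to\CC$. Taking reciprocals, we obtain locally constant functions $g_i:\CC\to[0,1]$ such that $z\in C$ if and only if $\lim_{i\to\infty}g_i(z)=0$.
\end{fac}

\section{Main results}

Let $f(X)=\sum_{\ell}A_\ell X^\ell\in\R[X]$ be monic and nonconstant, with $A_0\ne0$. Let $V_f$ be the space of real sequences $x=(x_n)_{n\ge0}$ with $\sum_\ell A_\ell x_{n+\ell}=0$ for all $n\ge0$. The initial values identify $V_f$ with $\R^{\deg f}$. For a linear subspace $V\subseteq V_f$ put
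\[
\NN_V:=\{x\in V\mid x\mbox{ is u.d.\ modulo one}\},
\]
and write $\NN_f$ when $V=V_f$. The members of these sets are the \emph{normal vectors}. We say that $x$ \emph{grows exponentially} if $\limsup_{n\to\infty}|x_n|^{1/n}>1$.

\begin{theorem}\label{thm:rec}
The set $\NN_f$ is $\bP^0_3$-complete if $f(X)$ has a root of modulus greater than one, and it is $\bP^0_2$ otherwise. More generally, let $V$ be a linear subspace of $V_f$.
\begin{enumerate}
\item If no member of $V$ grows exponentially, then $\NN_V$ is $\bP^0_2$.
\item Suppose that some member of $V$ grows exponentially, and that along each infinite arithmetic progression some member of $V$ is unbounded. Then $\NN_V$ is $\bP^0_3$-complete in $V$.
\end{enumerate}
\end{theorem}

The set $\NN_{P,k}$ of \cite[Theorem 1]{KM} is our $\NN_f$ for $f(X)=\prod(X-\alpha)^{k+1}$, where $\alpha$ runs over the roots of $P(X)$ of modulus greater than one. For integer recurrences we get the following list.

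\begin{cor}\label{cor:int}
Suppose that $f(X)\in\Z[X]$. Then $\NN_f$ is empty if $f(X)$ is a product of distinct cyclotomic polynomials, $\bP^0_2$-complete if $f(X)$ is a product of cyclotomic polynomials with a repeated factor, and $\bP^0_3$-complete in all other cases.
\end{cor}

\begin{ex}
Let $\alpha_1,\ldots,\alpha_a$ be any distinct bases. Then
\[
\{(\xi_1,\ldots,\xi_a)\in\R^a\mid(\xi_1\alpha_1^n+\cdots+\xi_a\alpha_a^n)_{n\ge0}\mbox{ is u.d.\ modulo one}\}
\]
is $\bP^0_3$-complete. This answers Problems 1 and 3 of \cite{KM}. For instance, $\NN(3/2)$, $\NN(4+\sqrt2)$ and $\NN(\pi)$ are $\bP^0_3$-complete.
\end{ex}

\begin{rem}
The condition on progressions in (2) cannot simply be deleted: if $V$ is spanned by $(2^n+(-2)^n)_{n\ge0}$, then $\NN_V$ is empty.
\end{rem}

The proof of completeness also applies to sequences that satisfy no recurrence.

\begin{theorem}\label{thm:lac}
Let $(a_n)_{n\ge0}$ be nonzero real numbers with $\inf_n|a_{n+1}/a_n|>1$, and let $(c_n)_{n\ge0}$ be any real sequence. Then $\{\xi\in\R\mid(c_n+a_n\xi)_{n\ge0}\mbox{ is u.d.\ modulo one}\}$ is $\bP^0_3$-complete.
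\end{theorem}

Next we consider several bases together.

\begin{theorem}\label{thm:sim}
Let $B$ be a nonempty countable set of bases, and for $\alpha\in B$ let $C_\alpha\subseteq\CC$ be a $\bP^0_3$ set. Suppose that each class $K$ of $\sim$ in $B$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] The set $C_\alpha$ is the same for all $\alpha\in K$.
\item[(ii)] $K$ is finite, and for every $z\in\CC$ there is $y\in\R$ with $\{\alpha\in K\mid z\in C_\alpha\}=\{\alpha\in K\mid y\in\NN(\alpha)\}$.
\end{enumerate}
Then there is a continuous $F:\CC\to\R$ such that $F^{-1}(\NN(\alpha))=C_\alpha$ for every $\alpha\in B$.
\end{theorem}

When all the classes are finite, (ii) is also necessary, as the choice $y=F(z)$ shows. When each $C_\alpha$ is $\CC$ or $\emptyset$, case (i) is Schmidt's theorem for countably many real bases.

\begin{cor}\label{cor:sim}
Let $B$ be a nonempty countable set of bases, and let $\alpha,\beta$ be any two bases.
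\begin{enumerate}
\item The set $\bigcap_{\gamma\in B}\NN(\gamma)$ is $\bP^0_3$-complete.
\item If $B$ meets infinitely many classes of $\sim$, then $\bigcup_{\gamma\in B}\NN(\gamma)$ is $\bS^0_4$-complete.
\item If $\NN(\alpha)\setminus\NN(\beta)$ is nonempty, then it is $D_2(\bP^0_3)$-complete. It is nonempty whenever $\alpha\not\sim\beta$.
\end{enumerate}
\end{cor}

\begin{ex}
The bases whose absolute value is a Pisot number form a countable set containing all the primes, so (1) and (2) answer Problem 2 of \cite{KM}. Part (3) answers Problem 4. For Problem 5, let $a,b\ge2$ be multiplicatively independent integers and $k\ge0$. Consider the set of real polynomials $g$ of degree at most $k$ for which $(g(n)a^n)_{n\ge0}$ is u.d.\ modulo one and $(g(n)b^n)_{n\ge0}$ is not. It is in $D_2(\bP^0_3)$ and meets the line of constants in $\NN(a)\setminus\NN(b)$. Hence it is $D_2(\bP^0_3)$-complete.
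\end{ex}

\begin{rem}
Weyl's criterion shows that $\NN_V$, $\NN(\alpha)$ and the set in Theorem \ref{thm:lac} are $\bP^0_3$. So in all the completeness statements at the third level and above, only the lower bound needs proof.
\end{rem}

\section{Preliminaries}

\subsection{Recurrence sequences along residue classes}\label{sub:red}
The numbers $\alpha/|\alpha|$, where $f(\alpha)=0$, generate a subgroup of $\C^\times$. Let $q$ be the order of its torsion subgroup. The $q$-th powers of these numbers generate a free abelian group. Hence there is $\vartheta\in\R^d$, with $d\ge0$ and $1,\vartheta_1,\ldots,\vartheta_d$ linearly independent over $\Q$, such that for $x\in V_f$ and $0\le l<q$ the sequence $a_n=x_{qn+l}$ is a finite sum
\begin{equation}\label{eq:red}
a_n=\sum_jp_j(n)\rho_j^n\,\e(n\,m_j\cdot\vartheta).
\end{equation}
Here the $p_j\in\C[X]$ are nonzero, and the pairs $(\rho_j,m_j)\in(0,\infty)\times\Z^d$ are distinct. We call a real sequence of this form \emph{reduced}. The representation is unique, so replacing $m_j$ by $-m_j$ conjugates $p_j$. By Weyl's theorem, the points $(n/N,n\vartheta)$, $n<N$, become equidistributed in $[0,1]\times\T^d$ as $N\to\infty$.

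\begin{defi}
A real sequence $(a_n)$ has \emph{property (L)} if there is a set $G$ of indices, of positive lower density, such that $|a_{n'}|\ge2|a_n|>0$ whenever $n<n'$ belong to $G$.
\end{defi}

\begin{lem}\label{lem:exp}
A reduced sequence grows exponentially if and only if some $\rho_j>1$. In that case it has property (L), and there is $\gamma>0$ such that
\begin{equation}\label{eq:rate}
(\log|a_n|-\gamma n)/\sqrt n\to0\quad\mbox{in density}.
\end{equation}
\end{lem}

\begin{proof}
If all $\rho_j\le1$, the growth is at most polynomial. Otherwise let $\rho=\max_j\rho_j>1$, and let $\kappa$ be the largest degree of a $p_j$ with $\rho_j=\rho$. Then $a_n=\rho^nn^\kappa(T(n\vartheta)+o(1))$ for a nonzero trigonometric polynomial $T$. The zeros of $T$ form a null set, so the upper density of $\{n\mid|T(n\vartheta)|\le\epsilon\}$ tends to $0$ with $\epsilon$. This gives \eqref{eq:rate} with $\gamma=\log\rho$. It also gives a set of positive lower density on which $|a_n|\asymp\rho^nn^\kappa$. For large $M$, keeping every $M$-th element of this set proves (L).
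\end{proof}

\subsection{Recurrence sequences of polynomial growth}
This subsection proves that the Weyl means of a recurrence sequence converge unless the sequence grows exponentially.

\begin{prop}\label{prop:poly}
Let $x_n=\sum_jp_j(n)\e(n\theta_j)$ be reduced, where $\theta_j=m_j\cdot\vartheta$. Suppose that $\deg p_j\ge1$ for some $j$ with $m_j\ne0$. Then $(x_n)$ is u.d.\ modulo one.
\end{prop}

\begin{proof}
Nonzero multiples of $x$ have the same form, so it suffices to show that $N^{-1}\sum_{n<N}\e(x_n)\to0$. Let $D=\max_j\deg p_j$ and $(\Delta_hy)_n=y_{n+h}-y_n$.

We let $N\to\infty$ through an infinite set $\mathcal S\subseteq\N$. A \emph{family} is a real sequence $y$ with the same frequencies $\theta_j$ as $x$, whose polynomials have degree at most $D$ and may depend on $N$. It is \emph{null} if $N^{-1}\sum_{n<N}\e(y_n)\to0$. Van der Corput's inequality
\[
\Big|\frac1N\sum_{n<N}\e(y_n)\Big|^2\ll\frac1M+\frac{Mh}N+\max_{1\le m\le M}\Big|\frac1N\sum_{n<N}\e\big((\Delta_{mh}y)_n\big)\Big|
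\]
gives the following rule.

\smallskip
\noindent(A) \emph{If $h=h(N)\in\N$ is $o(N)$ and $\Delta_{mh}y$ is null for each fixed $m\in\N$, then $y$ is null.}
\smallskip

Taking $D+1$ differences with fixed steps removes the term with $m_j=0$ and preserves the degrees of the other terms. By (A) we may therefore assume that every $m_j\ne0$. Then every $\theta_j$ is irrational.

Write a family as $y_n=\sum_jP_j(n/N)\e(n\theta_j)$. Let $A_j(y)$ be the largest modulus of a coefficient of $P_j$, and put $A(y)=\max_jA_j(y)$.

\smallskip
\noindent(B) \emph{There is a function $\Omega(N)\to\infty$ such that every family with $A(y)\to\infty$ and $A(y)\le\Omega(N)$ is null.}
\smallskip

To see this, put $G(t,w)=\sum_jP_j(t)\e(m_j\cdot w)$, a real function on $[0,1]\times\T^d$. By equidistribution, $N^{-1}\sum_{n<N}\e(y_n)-\iint\e(G)\to0$ uniformly for $A(y)$ in a bounded range. Hence this holds uniformly for $A(y)\le\Omega(N)$ if $\Omega$ grows slowly enough. It remains to see that $\iint\e(G)\to0$ as $A(y)\to\infty$. By compactness we may assume that $G/A(y)$ converges to some $G_0\ne0$. This function is real analytic and has mean zero in $w$, so $\nabla_wG_0$ vanishes only on a closed null set. Cut out a neighborhood of this set of small measure with a smooth cutoff. Integration by parts in $w$ bounds the rest of the integral by $O(1/A(y))$. This proves (B).

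Shifting a sequence by $h\le N$ acts on $P_j$ by $U_{j,h}P(t)=\e(h\theta_j)P(t+h/N)$. The operator $U_{j,h}-I$ is the scalar $\e(h\theta_j)-1$ plus a nilpotent operator of norm $O(h/N)$. Therefore
\begin{equation}\label{eq:op}
|U_{j,h}-I|_{\rm op}\ll\|h\theta_j\|+\frac hN,\qquad
|(U_{j,h}-I)^{-1}|_{\rm op}\ll\frac1{\|h\theta_j\|}\quad\mbox{if }\|h\theta_j\|\ge\frac hN.
\end{equation}

\smallskip
\noindent(C) \emph{Let $J\ne\emptyset$, and suppose that $A_j(y)\to\infty$ for $j\in J$ and $A_j(y)=O(1)$ for $j\notin J$. Let $h=h(N)\in\N$ and $\delta=\max_{j\in J}\|h\theta_j\|$. If $\delta\ge h/N$ and $A(y)\delta^k=O(1)$ for a fixed $k\in\N$, then $y$ is null.}
\smallskip

Indeed, put $A^*=\max_{j\in J}A_j(\Delta_h^ky)$. By \eqref{eq:op} we have $A^*=O(1)$ and $A^*/\delta^k\to\infty$. Choose $K=K(N)\to\infty$ with $K=o(\Omega(N))$ and $K=o(A^*/\delta^k)$, and put $l=\lceil(K/A^*)^{1/k}\rceil$. Then $l^kA^*/K\to1$ and $l\delta\to0$, so $lh=o(N)$. For fixed $m$ and $j\in J$,
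\[
U_{j,mlh}-I=\Big(\sum_{i<ml}U_{j,h}^i\Big)(U_{j,h}-I)=ml\,(I+o(1))(U_{j,h}-I).
\]
So for fixed $i_1,\ldots,i_k\in\N$, the family $y'=\Delta_{i_1lh}\cdots\Delta_{i_klh}y$ has $\max_{j\in J}A_j(y')\asymp K$, and its other $A_j$ are bounded. It is null by (B), and $k$ applications of (A) prove (C).

Now suppose that $|N^{-1}\sum_{n<N}\e(x_n)|$ is bounded away from zero on some infinite set $\mathcal S$. Let $J_0=\{j\mid\deg p_j\ge1\}$, and note that $A_j(x)\asymp N^{\deg p_j}$. Fix $c>0$. Dirichlet's theorem gives $h\le N^c$ with $\delta:=\max_{j\in J_0}\|h\theta_j\|\ll N^{-c/|J_0|}$. By (C), the inequality $\delta\ge h/N$ holds for only finitely many $N\in\mathcal S$.

For $j\in J_0$, let $b_j/q_j$ be a fraction of least denominator with $|\theta_j-b_j/q_j|<1/N$. We have just shown that $q_j\le N^c$ for all large $N\in\mathcal S$, whatever $c>0$ is. Also $q_j\to\infty$, since $\theta_j$ is irrational. Thus $Q:=\prod_{j\in J_0}q_j$ tends to infinity and is $N^{o(1)}$. For $h=N^{o(1)}$ and large $N$ it follows that
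\begin{equation}\label{eq:div}
\|h\theta_j\|\le\frac hN\quad\mbox{if }q_j\mid h,\qquad\qquad
\|h\theta_j\|\ge\frac1{2Q}\ge\frac hN\quad\mbox{if }q_j\nmid h.
\end{equation}
Shrink $\mathcal S$ so that $\log q_j/\log Q$ converges for each $j\in J_0$. Let $J_1$ be the nonempty set of $j$ for which the limit is positive. Put
\[
Q'=\prod_{j\in J_0\setminus J_1}q_j=Q^{o(1)},\qquad H=Q^{D+2},\qquad g=\max_{j\in J_1}\deg p_j,\qquad J=\{j\in J_1\mid\deg p_j=g\}.
\]
For fixed positive integers $i_0,\ldots,i_D,l_1,\ldots,l_g$, consider
\[
y=\Delta_{i_0Q'}\cdots\Delta_{i_DQ'}\,\Delta_{l_1H}\cdots\Delta_{l_gH}\,x.
\]
If $j\notin J_0$, then $A_j(y)=O(1)$. If $j\in J_0\setminus J$, then more than $\deg p_j$ of the steps are divisible by $q_j$. So $A_j(y)\le N^{-1+o(1)}$ by \eqref{eq:op} and \eqref{eq:div}.

Let $j\in J$ and $\tau=N(\theta_j-b_j/q_j)\in(-1,1)$. For fixed $l$,
\[
U_{j,lH}-I=\frac{lH}N\big(\partial_t+2\pi i\tau+o(1)\big).
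\]
The polynomial $p_j(Nt)/N^g$ tends to a nonzero multiple of $t^g$, and $(\partial_t+2\pi i\tau)^gt^g$ has constant term $g!$. Hence $A_j(\Delta_{l_1H}\cdots\Delta_{l_gH}x)\asymp H^g$. The remaining $D+1$ steps are smaller than $q_j$, so \eqref{eq:op} and \eqref{eq:div} give
\[
Q\le H^gQ^{-D-1}\ll A_j(y)\ll H^g\qquad(j\in J).
\]

Choose $c>0$ such that $q_j>Q^c$ for all $j\in J$ and all large $N$. Dirichlet's theorem gives $h\le Q^c$ with $\max_{j\in J}\|h\theta_j\|\ll Q^{-c/|J|}$. This maximum is at least $h/N$ by \eqref{eq:div}. So $y$ is null by (C). Then $x$ is null by (A), a contradiction.
\end{proof}

\begin{lem}\label{lem:poly}
Let $(a_n)$ be a reduced sequence that does not grow exponentially.
\begin{enumerate}
\item The means $N^{-1}\sum_{n<N}\e(\xi a_n)$ converge for every $\xi\in\R$.
\item If $(a_n)$ is unbounded, then $(\xi a_n)$ is u.d.\ modulo one for all but countably many $\xi$.
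\end{enumerate}
\end{lem}

\begin{proof}
The terms of \eqref{eq:red} with $\rho_j<1$ tend to zero and may be dropped. If Proposition \ref{prop:poly} applies, then $(\xi a_n)$ is u.d.\ for all $\xi\ne0$. Otherwise $a_n=p(n)+T(n\vartheta)$, where $p$ is a real polynomial and $T$ is a real trigonometric polynomial. Approximating $\e(h\xi T)$ uniformly by trigonometric polynomials, we reduce to the means of $\e(h\xi p(n)+n\,m\cdot\vartheta)$ with $h\in\N$ and $m\in\Z^d$. By Weyl's theorem these converge, and the limit is zero if a nonconstant coefficient of the phase is irrational. If $(a_n)$ is unbounded, then $p$ is nonconstant, and this holds for all $h,m$ unless $\xi$ lies in a countable set.
\end{proof}

\section{Relation between uniform distribution modulo 1 and measures on short intervals}

Fix positive \emph{radii} $(r_k)_{k\ge0}$ with $r_{k+1}/r_k\to0$. For $\gamma>0$ put $k_\gamma(n):=\lfloor\sqrt{\gamma n}\rfloor$.

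\begin{defi}
\begin{enumerate}
\item A real sequence $(a_n)$ is \emph{adapted} with parameter $\gamma$ if, for $k=k_\gamma(n)$, we have $r_k|a_n|\to\infty$ and $r_{k+1}|a_n|\to0$ in density.
\item A \emph{test} is a sequence of functions $\Phi_n(x)=\phi(c_n+a_nx)$. Here $\phi:\T\to\C$ is Lipschitz with $|\phi|\le1$, the $c_n$ are real, and $(a_n)$ is adapted with a specified parameter $\gamma$. We write $k(n)$ for the corresponding $k_\gamma(n)$.
\item A \emph{rule} $\mu$ assigns to each $k\ge0$ and $u\in\R$ a Borel probability measure $\mu_{k,u}$ on $[u-r_k,u+r_k]$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:adapt}
Let $r_k=\exp(-k^2)$. A sequence satisfying \eqref{eq:rate} is adapted with parameter $\gamma$. Moreover $r_k|a_n|/k\to\infty$ in density, where $k=k_\gamma(n)$.
\end{lem}

\begin{proof}
The $n$ for which $\gamma n$ is within $\epsilon k$ of $k^2$ or $(k+1)^2$ have upper density $O(\epsilon)$. Outside this set and a set of density zero, $\log(r_k|a_n|)\ge\epsilon k/2$ and $\log(r_{k+1}|a_n|)\le-\epsilon k/2$. Let $\epsilon\to0$.
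\end{proof}

The \emph{neutral rule} $\nu$ is given by the densities $r_k^{-1}\max\{0,1-|x-u|/r_k\}$. It satisfies
\begin{equation}\label{eq:nu}
\int\e(\lambda x)\,d\nu_{k,u}(x)=\e(\lambda u)\Big(\frac{\sin\pi\lambda r_k}{\pi\lambda r_k}\Big)^2.
\end{equation}
Approximating $\phi$ by trigonometric polynomials, we deduce that for every test
\begin{equation}\label{eq:neutral}
\sup_u\Big|\int\Phi_n\,d\nu_{k(n),u}-\int_\T\phi\Big|\to0\quad\mbox{in density}.
\end{equation}

The next lemma produces all our reductions.

\begin{lem}\label{lem:steer}
Fix countably many tests. For each $z\in\CC$ let $\mu^z$ be a rule, and suppose that $z\mapsto(\mu^z_{k,u})_{u\in\R}$ is locally constant for each $k$. Then there are functions $u_k:\CC\to\R$ and a continuous $F:\CC\to\R$ such that, for every $z$ and each of the tests,
\[
\frac1N\sum_{n<N}\Big(\Phi_n(F(z))-\int\Phi_n\,d\mu^z_{k(n),\,u_{k(n)}(z)}\Big)\to0.
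\]
\end{lem}

\begin{proof}
Number the tests $(\Phi_{i,n})_n$ by $i\ge1$. Let $B_{i,k}$ be the interval of those $n$ with $k(n)=k$ for the $i$-th test. Choose $M_i$ with $|B_{i,k}|\le M_i(k+1)$ for all $k$, and put $w_i=2^{-i}M_i^{-2}$.

Fix $z$. Start with $u_0=0$ and $S_{i,0}=0$. Given $u_k$ and the numbers $S_{i,k}$, put
\[
Y_{i,k}(x)=\sum_{n\in B_{i,k}}\Big(\Phi_{i,n}(x)-\int\Phi_{i,n}\,d\mu^z_{k,u_k}\Big).
\]
With respect to $\mu^z_{k,u_k}$, this function has mean zero and variance at most $|B_{i,k}|^2$. Therefore
\[
\int\sum_iw_i|S_{i,k}+Y_{i,k}(x)|^2\,d\mu^z_{k,u_k}(x)\le\sum_iw_i|S_{i,k}|^2+(k+1)^2.
\]
The integrand is a uniformly convergent series of continuous functions. Let $u_{k+1}$ be the least point of $[u_k-r_k,u_k+r_k]$ at which it does not exceed the right-hand side. Put $S_{i,k+1}=S_{i,k}+Y_{i,k}(u_{k+1})$. By induction $\sum_iw_i|S_{i,k}|^2\le k^3$, so $S_{i,k}=O_i(k^{3/2})$.

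Each $u_k$ depends only on the measures $\mu^z_{l,u}$ with $l<k$, so it is locally constant in $z$. Since $|u_{k+1}-u_k|\le r_k$, the $u_k$ converge uniformly to a continuous $F$, and $|F-u_{k+1}|\ll r_{k+1}$.

Now fix a test. The range $n<N$ consists of $O(\sqrt N)$ complete intervals $B_{i,k}$ and $O(\sqrt N)$ further indices. Hence
\[
\sum_{n<N}\Big(\Phi_n(u_{k(n)+1})-\int\Phi_n\,d\mu^z_{k(n),u_{k(n)}}\Big)=O(N^{3/4}).
\]
Finally, $|\Phi_n(F(z))-\Phi_n(u_{k(n)+1})|\ll\min\{1,r_{k(n)+1}|a_n|\}$, which tends to $0$ in density.
\end{proof}

\section{Completion of the proofs of Theorems \ref{thm:rec} and \ref{thm:lac}}

\begin{prop}\label{prop:hard}
Let $(a^{(i)}_n)_n$, $1\le i\le p$, be adapted to the same radii, with parameters $\gamma_i$, and suppose that $(a^{(1)}_n)_n$ has property (L). Let $c^{(i)}_n$ be real numbers. Let $X$ be the set of $\xi\in\R$ for which the sequence obtained by interlacing the $p$ sequences $(c^{(i)}_n+a^{(i)}_n\xi)_n$ is u.d.\ modulo one. Then there is a continuous $F:\CC\to\R$ with $F^{-1}(X)=\CC_3$.
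\end{prop}

\begin{proof}
Write $a_n,c_n$ for $a^{(1)}_n,c^{(1)}_n$. Let $G$ witness (L), and let $\sigma>0$ be its lower density. Fix an integer $L\ge2$ with
\begin{equation}\label{eq:L}
\frac{\sigma}{2pL}>2^{1-L}.
\end{equation}
Keep every $L$-th element of $G$, and then discard those $n$ with $r_{k_{\gamma_1}(n)}|a_n|<1$. The resulting set $G'$ has lower density at least $\sigma/L$. Put $\chi(t)=\max\{0,1-2^{L-1}\|t\|\}$, so that $\int_\T\chi=2^{1-L}$.

Given $k$ and $u$, let $n_1<\cdots<n_m$ be the elements of $G'$ with $k_{\gamma_1}(n)=k$. Put $v_0=u$, and choose $v_j$ successively so that
\[
|v_j-v_{j-1}|\le\frac1{2|a_{n_j}|},\qquad c_{n_j}+a_{n_j}v_j\in\Z.
\]
Let $v(k,u)=v_m$. Since $|a_{n_{j+1}}|\ge2^L|a_{n_j}|$ and $|a_{n_1}|^{-1}\le r_k$, we have $|v(k,u)-u|\le r_k$ and $\|c_{n_j}+a_{n_j}v(k,u)\|\le2^{-L}$. Thus
\begin{equation}\label{eq:hit}
\chi\big(c_{n_j}+a_{n_j}v(k,u)\big)\ge\tfrac12\qquad(1\le j\le m).
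\end{equation}

For $z\in\CC$ put $s_0(z)=0$, and $s_k(z)=1/z(t)$ when $t!\le k<(t+1)!$ with $t\in\N$. Define
\[
\mu^z_{k,u}=(1-s_k(z))\,\nu_{k,u}+s_k(z)\,\delta_{v(k,u)},
\]
where $\delta_v$ is the unit mass at $v$. Apply Lemma \ref{lem:steer} to the tests $\phi(c^{(i)}_n+a^{(i)}_nx)$, where $1\le i\le p$ and $\phi$ is $\chi$ or one of the functions $t\mapsto\e(ht)$, $h\in\N$. Let $\xi=F(z)$.

If $z\in\CC_3$, then $s_k(z)\to0$. By \eqref{eq:neutral} and Weyl's criterion, each of the $p$ sequences is u.d.\ modulo one. So $\xi\in X$.

If $z\notin\CC_3$, there is $s>0$ such that $1/z(t)=s$ for infinitely many $t$. For these $t$ let $N=t!\,(t+1)!$. For each $i$, all but $o(N)$ of the $n<N$ satisfy $t!\le k_{\gamma_i}(n)<(t+1)!$. As $\chi\ge0$, Lemma \ref{lem:steer}, \eqref{eq:neutral} and \eqref{eq:hit} give
\[
\frac1{pN}\sum_{i=1}^p\sum_{n<N}\chi\big(c^{(i)}_n+a^{(i)}_n\xi\big)\ge(1-s)2^{1-L}+s\,\frac{\sigma}{2pL}-o(1).
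\]
By \eqref{eq:L}, the left-hand side does not tend to $\int_\T\chi$. So $\xi\notin X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lac}]
Let $\rho=\inf_n|a_{n+1}/a_n|>1$ and $r_k=1/|a_{k^2}|$. For $k=\lfloor\sqrt n\rfloor$ we have $r_k|a_n|\ge\rho^{n-k^2}$ and $r_{k+1}|a_n|\le\rho^{n-(k+1)^2}$. So $(a_n)$ is adapted with parameter $1$. An arithmetic progression with large difference witnesses (L). Apply Proposition \ref{prop:hard} with $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $q$ be as in Subsection \ref{sub:red}.

(1) Apply Lemma \ref{lem:poly}(1) to each residue class modulo $q$. It shows that $W_{h,N}(x):=N^{-1}\sum_{n<N}\e(hx_n)$ converges as $N\to\infty$, for all $x\in V$ and $h\in\N$. Therefore
\[
\NN_V=\bigcap_{h,l\in\N}\ \bigcup_{N\ge l}\{x\in V\mid|W_{h,N}(x)|<1/l\},
\]
which is a $G_\delta$ set.

(2) The members of $V$ that do not grow exponentially form a proper subspace. So do the members that are bounded on a given residue class modulo $q$. Choose $a\in V$ outside these $q+1$ subspaces. At least one of the reduced sequences $(a_{qn+l})_n$ grows exponentially. By Lemmas \ref{lem:exp} and \ref{lem:adapt}, Proposition \ref{prop:hard} applies to the collection of all those that do, with $c^{(i)}_n=0$. It gives a set $X\subseteq\R$ that is not $\bS^0_3$.

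For $\xi$ outside a countable set, Lemma \ref{lem:poly}(2) shows that $\xi a$ is u.d.\ along each of the remaining residue classes. For such $\xi$ we have $\xi a\in\NN_V$ if and only if $\xi\in X$. Adding or removing a countable set preserves the class $\bS^0_3$. Hence $\{\xi\mid\xi a\in\NN_V\}$ is not $\bS^0_3$, and neither is $\NN_V$.

Finally let $V=V_f$. If all the roots have modulus at most one, then (1) applies. If $f(\alpha)=0$ with $|\alpha|>1$, then the real and imaginary parts of $(\alpha^n)$ lie in $V_f$. Along any progression at least one of them grows exponentially, so (2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
By Kronecker's theorem, either $f(X)$ has a root of modulus greater than one or it is a product of cyclotomic polynomials. The first case is covered by Theorem \ref{thm:rec}. If the cyclotomic factors are distinct, every member of $V_f$ is periodic, so $\NN_f$ is empty.

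If a factor is repeated, the members of $V_f$ that are unbounded on every residue class modulo $q$ are dense. So $\NN_f$ is dense by Lemma \ref{lem:poly}(2). Its complement is also dense, because a solution with rational initial values takes finitely many values modulo one. By the Baire category theorem, a dense $G_\delta$ set with dense complement is not $F_\sigma$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:sim}}

In this section $r_k=\exp(-k^2)$. For a base $\alpha$ and $h\in\N$, the functions $\e(h\alpha^nx)$ form a test with parameter $\log|\alpha|$, by Lemma \ref{lem:adapt}. We first construct a rule that imitates a given number $y$ in the bases $\pm\theta^m$ and acts like the neutral rule in the bases independent of $\theta$.

\begin{lem}\label{lem:riesz}
Let $\theta>1$, $h_0\in\N$ and $y\in\R$. There are a rule $\mu$ and a function $\psi:\N\to[0,1]$ with $\psi(h_0)>0$ such that the following holds for every base $\alpha$ and every $h\in\N$, with $k=k_{\log|\alpha|}(n)$.
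\begin{enumerate}
\item If $\alpha\not\sim\theta$, then $\sup_u\big|\int\e(h\alpha^nx)\,d\mu_{k,u}(x)\big|\to0$ in density.
\item If $|\alpha|\in\{\theta,\theta^2,\ldots\}$, then $\sup_u\big|\int\e(h\alpha^nx)\,d\mu_{k,u}(x)-\psi(h)\e(h\alpha^ny)\big|\to0$ in density.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $L\in\N$ with $Q:=\theta^L\ge5$. For $b>0$ let $E_b$ be the set of sums $b\sum_{j\in\Z}\epsilon_jQ^j$, where $\epsilon_j\in\{-1,0,1\}$ and $\epsilon_j=0$ for all large $j$. If $j$ is the largest index at which two such coefficient sequences differ, then their sums differ by at least
\begin{equation}\label{eq:sep}
bQ^j\Big(1-\frac2{Q-1}\Big)\ge\frac{bQ^j}2.
\end{equation}
So the coefficients are unique and are locally constant functions on $E_b$, and $E_b$ is closed. A bounded part of $E_b$ is covered by $O(3^m)$ intervals of length $Q^{-m}$, so $E_b$ is a null set.

For $\lambda\in E_b$ let $w(\lambda)\le\infty$ be the number of nonzero coefficients. Put $\psi_b=2^{-w}$ on $E_b$ and $\psi_b=0$ elsewhere. Both $E_b$ and $\psi_b$ are invariant under multiplication by $\pm Q$.

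For $k\ge1$ let $J=\{j\in\Z\mid k/r_k\le bQ^j\le1/r_{k+1}\}$. Let $\Lambda$ be the finite set of elements of $E_b$ whose coefficients vanish outside $J$. Consider the Riesz product
\[
R(x)=\prod_{j\in J}\big(1+\cos2\pi bQ^j(x-y)\big)=\sum_{\omega\in\Lambda}2^{-w(\omega)}\e(\omega(y-x))\ge0.
\]
By \eqref{eq:sep}, distinct points of $\Lambda$ are at least $k/(2r_k)$ apart. So for a real $\lambda$ there is at most one $\omega\in\Lambda$ with $|\lambda-\omega|<k/(4r_k)$, which we call \emph{resonant}. By \eqref{eq:nu}, the other points contribute $O(\sum_{i\ge1}(ik)^{-2})$ to the integral below. Thus, uniformly in $u$ and $\lambda$,
\begin{equation}\label{eq:res}
\int\e(\lambda x)R(x)\,d\nu_{k,u}(x)=2^{-w(\omega)}\e(\omega y)\int\e((\lambda-\omega)x)\,d\nu_{k,u}(x)+O(k^{-2}).
\end{equation}
The first term on the right is omitted if there is no resonant $\omega$. In particular, $R\,d\nu_{k,u}$ has mass $1+O(k^{-2})$, and this mass is always positive. Let $\mu^b_{k,u}$ be its normalization, and put $\mu^b_{0,u}=\nu_{0,u}$.

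Take $\lambda=h\alpha^n$ and write $\lambda=\pm Q^m\lambda'$ with $\lambda'\in[1,Q)$. By Lemma \ref{lem:adapt}, we may restrict $n$ to a set of density one along which $r_k|\lambda|/k\to\infty$ and $r_{k+1}|\lambda|\to0$. A resonant $\omega$ then satisfies
\begin{equation}\label{eq:near}
\pm Q^{-m}\omega\in E_b,\qquad\pm Q^{-m}\omega-\lambda'=o(1).
\end{equation}

Suppose that $\alpha\not\sim\theta$. Then $\log\lambda'$ is uniformly distributed in $[0,\log Q)$. As $E_b$ is closed and null, \eqref{eq:near} holds only on a set of $n$ of density zero. So (1) holds for $\mu^b$.

Suppose that $|\alpha|$ is a power of $\theta$. Then $\lambda'$ takes finitely many values, and we consider each in turn. Let $n$ be large.
\begin{itemize}
\item If $\lambda'\notin E_b$, then by \eqref{eq:near} there is no resonant $\omega$.
\item If $\lambda'\in E_b$ and $w(\lambda')=\infty$, then \eqref{eq:near} forces $w(\omega)\to\infty$, because the coefficients are locally constant.
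\item If $\lambda'\in E_b$ and $w(\lambda')<\infty$, then each nonzero coefficient of $\lambda$ has an index $j$ with $bQ^j\asymp|\lambda|$. So $\lambda\in\Lambda$, and $\omega=\lambda$.
\end{itemize}
In all three cases \eqref{eq:res} gives $\int\e(\lambda x)\,d\mu^b_{k,u}=\psi_b(\lambda)\e(\lambda y)+o(1)$, uniformly in $u$.

Finally, let $\mu$ and $\psi$ be the averages of $\mu^b$ and $\psi_b$ over the $L$ values $b=h_0\theta^v$, $0\le v<L$. Since $\psi_{b\theta}(\theta\lambda)=\psi_b(\lambda)$ and $\psi_{bQ}=\psi_b$, we have $\psi(\pm\theta\lambda)=\psi(\lambda)$ for all real $\lambda$. Hence $\psi(h\alpha^n)=\psi(h)$ in case (2). Also $\psi(h_0)\ge\psi_{h_0}(h_0)/L=1/(2L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
A \emph{task} is a tuple $(\beta,\theta,h,y,Z)$. Here $\beta\in B$, $\theta>1$, $|\beta|\in\{\theta,\theta^2,\ldots\}$, $h\in\N$, $y\in\R$, and $Z\subseteq\CC$ is $\bP^0_3$. We also require that $N^{-1}\sum_{n<N}\e(h\beta^ny)$ does not tend to $0$. We choose tasks for each class $K$ as follows.

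If $K$ satisfies (i), take the task $(\beta,|\beta|,1,0,C_\beta)$ for every $\beta\in K$.

Otherwise $K$ satisfies (ii). Choose $\theta>1$ such that $|\alpha|$ is a power of $\theta$ for all $\alpha\in K$. For each set $A$ of the form $\{\alpha\in K\mid y\notin\NN(\alpha)\}$, fix one such $y$. For each $\beta\in A$, choose $h$ by Weyl's criterion so that $(\beta,\theta,h,y,\bigcup_{\alpha\in A}C_\alpha)$ is a task. The union is finite, so it is $\bP^0_3$.

List the chosen tasks as $(\beta_j,\theta_j,h_j,y_j,Z_j)$, $j\in\N$, with repetitions if necessary. They have two properties.
\begin{enumerate}
\item[(a)] For all $\alpha\in B$ and $j\in\N$, one of the following holds: $\alpha\not\sim\theta_j$; or $C_\alpha\subseteq Z_j$; or $|\alpha|$ is a power of $\theta_j$ and $y_j\in\NN(\alpha)$.
\item[(b)] If $\beta\in B$ and $z\notin C_\beta$, then there is $j$ with $\beta_j=\beta$ and $z\notin Z_j$.
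\end{enumerate}
Property (a) is immediate, and so is (b) in case (i). For (b) in case (ii), take $A=\{\alpha\in K\mid z\notin C_\alpha\}$, which has the required form by hypothesis.

Let $\mu^{(j)}$ and $\psi_j$ be given by Lemma \ref{lem:riesz} for $\theta_j,h_j,y_j$. Let $(g_{j,i})_i$ be given by Fact \ref{fac:C3} for $Z_j$. Choose $\eta_j>0$ such that
\begin{equation}\label{eq:bad}
\Big|\frac1N\sum_{n<N}\e(h_j\beta_j^ny_j)\Big|>\eta_j
\end{equation}
for infinitely many $N$. Fix a sequence $(j(t))_{t\in\N}$ in which every positive integer occurs infinitely often.

We define integers $0=K_1<K_2<\cdots$, independently of $z$. Given $K_t$, choose $N_t\ge t(K_t^2+1)$ such that \eqref{eq:bad} holds for $j=j(t)$ and $N=N_t$. Then choose $K_{t+1}$ larger than both $2K_t$ and $k_{\log|\beta_{j(t)}|}(N_t)$. If $t$ is the $i$-th index with $j(t)=j$, put $s_t(z)=g_{j,i}(z)/j$ and
\[
\mu^z_{k,u}=(1-s_t(z))\,\nu_{k,u}+s_t(z)\,\mu^{(j)}_{k,u}\qquad(K_t\le k<K_{t+1}).
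\]
Let $F$ be given by Lemma \ref{lem:steer} for the tests $\e(h\alpha^nx)$ with $\alpha\in B$ and $h\in\N$.

Fix $z$, $\alpha$ and $h$. Let $t(n)$ be the index $t$ with $K_t\le k(n)<K_{t+1}$. By Lemma \ref{lem:steer} and \eqref{eq:neutral},
\begin{equation}\label{eq:main}
\sum_{n<N}\e(h\alpha^nF(z))=\sum_{n<N}s_{t(n)}(z)\int\e(h\alpha^nx)\,d\mu^{(j(t(n)))}_{k(n),\,u_{k(n)}(z)}(x)+o(N).
\end{equation}

Suppose that $z\notin C_\alpha$. Take $j$ as in (b) for $\beta=\alpha$, and let $h=h_j$. Since $z\notin Z_j$, there is $s>0$ such that $j(t)=j$ and $s_t(z)\ge s$ for infinitely many $t$. For these $t$, all but $O(K_t^2+1)=O(N_t/t)$ of the $n<N_t$ have $t(n)=t$. By \eqref{eq:main}, Lemma \ref{lem:riesz}(2) and \eqref{eq:bad},
\[
\Big|\frac1{N_t}\sum_{n<N_t}\e(h_j\alpha^nF(z))\Big|\ge s\,\psi_j(h_j)\,\eta_j-o(1).
\]
So $F(z)\notin\NN(\alpha)$.

Suppose that $z\in C_\alpha$, and let $h\in\N$ be arbitrary. For any $M$, the terms with $j(t(n))>M$ contribute at most $N/M$ to the right-hand side of \eqref{eq:main}. So it suffices to show that, for each fixed $j$, the terms with $j(t(n))=j$ contribute $o(N)$. We go through the three cases of (a).

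If $\alpha\not\sim\theta_j$, this follows from Lemma \ref{lem:riesz}(1). If $C_\alpha\subseteq Z_j$, it holds because $s_t(z)\to0$ along the $t$ with $j(t)=j$. In the last case, Lemma \ref{lem:riesz}(2) shows that the contribution is
\[
\psi_j(h)\sum_{t:\,j(t)=j}s_t(z)\sum_{\substack{n<N\\ t(n)=t}}\e(h\alpha^ny_j)+o(N).
\]
Put $\Sigma(n')=\sum_{n<n'}\e(h\alpha^ny_j)$, which is $o(n')$ because $y_j\in\NN(\alpha)$. The condition $t(n)=t$ means $n_t\le n<n_{t+1}$, where $n_t=\lceil K_t^2/\log|\alpha|\rceil$. So the double sum has modulus at most $|\Sigma(N)|+2\sum_{t:\,n_t\le N}|\Sigma(n_t)|$. This is $o(N)$, since $n_{t+1}\ge2n_t$ for large $t$. Hence $F(z)\in\NN(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sim}]
(1) Apply Theorem \ref{thm:sim} with $C_\gamma=\CC_3$ for all $\gamma\in B$.

(2) Write a $\bS^0_4$-complete subset of $\CC$ as a union of $\bP^0_3$ sets $C_1,C_2,\ldots$. Apply Theorem \ref{thm:sim} with $C_\gamma=C_i$ for all $\gamma$ in the $i$-th class of $B$.

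(3) Write a $D_2(\bP^0_3)$-complete subset of $\CC$ as $C_\alpha\setminus C_\beta$, where $C_\beta\subseteq C_\alpha$ are $\bP^0_3$. If $\alpha\not\sim\beta$, then both classes of $\{\alpha,\beta\}$ satisfy (i). Suppose that $\alpha\sim\beta$ and $\NN(\alpha)\setminus\NN(\beta)\ne\emptyset$. The possible values of $\{\gamma\mid z\in C_\gamma\}$ are $\emptyset$, $\{\alpha\}$ and $\{\alpha,\beta\}$. They are realized by $y=0$, by any $y\in\NN(\alpha)\setminus\NN(\beta)$, and by any $y$ in the set $\NN(\alpha)\cap\NN(\beta)$, which is nonempty by (1). So (ii) holds. In either case Theorem \ref{thm:sim} gives a continuous $F$ with $F^{-1}(\NN(\alpha)\setminus\NN(\beta))=C_\alpha\setminus C_\beta$.
\end{proof}

\section{Open problems}

Theorem \ref{thm:rec} covers the full solution space of every recurrence, but it leaves out one kind of proper subspace.

\begin{prob}
Suppose that $V\subseteq V_f$ contains an exponentially growing sequence, and that all members of $V$ are bounded along one infinite arithmetic progression. Must $\NN_V$ be either empty or $\bP^0_3$-complete?
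\end{prob}

We used the finiteness of $K$ in Theorem \ref{thm:sim}(ii) twice: to find $\theta$, and to keep the sets $Z_j$ in the class $\bP^0_3$.

\begin{prob}
Does Theorem \ref{thm:sim} remain true if $K$ is allowed to be infinite in condition (ii)?
\end{prob}

\end{document}
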